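\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Existence theorems for matrix Riemann-Hilbert problems]
{Existence theorems for matrix Riemann-Hilbert problems with measurable jumps across rectifiable contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
We prove that every $n \times n$-matrix Riemann-Hilbert problem whose jump matrix is measurable and bounded, together with its inverse, has an invertible solution with boundary values in weak $L^1$. The contour need only be rectifiable, and no symmetry, smallness, or continuity is assumed. On no contour can weak $L^1$ be replaced by $L^1$. For unbounded jump matrices, we find necessary and sufficient conditions for solvability in the Smirnov classes $E^p$, $0<p<1$, and $N^+$. We also show that a solution with bounded boundary values always exists for a bounded, boundedly invertible jump if poles are allowed. This extends the factorization theorems of Bourgain and Barclay from the circle to all rectifiable contours and leads to a triangular normal form for measurable jump matrices.
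\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a contour which separates the Riemann sphere into open sets $D_+$ and $D_-$, and let $v$ be a function from $\Gamma$ to $GL(n,\C)$. The Riemann-Hilbert (RH) problem determined by $(\Gamma, v)$ asks for an $n \times n$-matrix valued function $m$, analytic in $D = D_+ \cup D_-$, such that
\begin{align}\label{RH}
m_+ = m_- v \quad \text{a.e. on $\Gamma$}, \qquad m(\infty) = I,
\end{align}
where $m_\pm$ are the boundary values of $m$ from $D_\pm$. The first question about this problem is whether it has a solution.

For $n = 1$, the exponential of the Cauchy integral of $\log v$ provides a candidate, and what remains is to study its boundary behavior, see \cite{BK1997, KKP1998}. For $n \geq 2$, there is no such formula. If $\Gamma$ is smooth and $v$ is H\"older continuous, the theory of Plemelj and Birkhoff gives a solution with finitely many poles, and reduces $v$ to a diagonal matrix of powers \cite{CG1981}. For measurable $v$, a corresponding factorization in $L^p$, $1 < p < \infty$, is available when an associated singular integral operator is Fredholm, which it often is not \cite{GKS2003, LS1987}. In applications to integrable systems and random matrices, existence is normally obtained either from the smallness of $v - I$ or from a vanishing lemma, which requires positivity and a reflection symmetry \cite{D1999, DZ1993, Z1989}.

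Lenells \cite{L2014} developed the $L^p$-theory, $1 < p < \infty$, on contours composed of Carleson curves. By a theorem of David \cite{D1984}, these are exactly the curves on which the Cauchy singular operator is bounded. Lenells points out how few existence results are known for matrix problems without symmetry, and he suggests that Carleson contours mark the limit of a clean RH theory.

The closest earlier results for general measurable $v$ concern the unit circle. Wiener and Masani \cite{WM1957} factored positive definite matrices satisfying the Szeg\H{o} condition. Aleksandrov \cite{A1979} showed that the additive problem $f_+ - f_- = g$ can be solved in $H^p$ for every $g \in L^p$ if $0<p<1$. Answering a question of Douglas and Rudin \cite{DR1969}, Bourgain \cite{B1986} proved that every bounded function with log-integrable modulus has the form $\bar{h}g$ with $g,h \in H^\infty$, and Barclay \cite{B2009} extended this to matrices. The factors in the last two theorems may have zeros. These results use the reflection in the circle, which makes the complex conjugate of a function analytic on one side analytic on the other. On general curves, the scalar problem has also been treated with no restriction on the growth of the solution \cite{R2015}.

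In this paper, we settle the existence question below the exponent $p = 1$ for all measurable jump matrices on all rectifiable jump contours. Put $\rho = \max(\|v\|, \|v^{-1}\|)$. Theorem \ref{mainth} states that if $\rho$ is bounded, then (\ref{RH}) {\it always} has a solution such that $m$ and $m^{-1}$ are in the Smirnov class $N^+$ and
$$\big|\{z \in \Gamma : \|m_\pm(z)\| + \|m_\pm(z)^{-1}\| > s\}\big| \leq C \|\rho\|_\infty \frac{|\Gamma|}{s}, \qquad s > 0,$$
where $C$ depends only on $n$. This is a nonlinear counterpart of Kolmogorov's weak type inequality, and it is sharp: on every contour there are rational jump matrices with no solution in $E^1$. The theorem also states that a solution with $m, m^{-1} \in E^p$, $0<p<1$, exists if and only if $\rho \in L^{p/2}(\Gamma)$, and that a solution with $m, m^{-1} \in N^+$ exists if and only if $\log \rho$ is integrable with respect to the minimum of the harmonic measures of the two sides of $\Gamma$.

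For $p \geq 1$, one has to allow poles, as in the classical theory. Theorem \ref{boundedth} shows that this suffices: if $\rho$ is bounded, there is a meromorphic solution with bounded boundary values. It also extends the theorems of Bourgain and Barclay to every rectifiable jump contour. Finally, Theorem \ref{normalth} supplies a substitute for Birkhoff's factorization. Up to bounded analytic factors with bounded inverses, every jump matrix with bounded $\rho$ has the triangular form which occurs in the RH problem for multiple orthogonal polynomials.

The proofs use no estimates for the Cauchy singular operator. Instead, we construct rapidly oscillating functions on $\Gamma$ which are almost analytic in $D_+$ and whose conjugates are almost analytic in $D_-$. These functions replace the missing reflection. The solutions are built by adding oscillations on finer and finer scales, in the spirit of the construction of inner functions in the ball \cite{A1982} and of convex integration \cite{MS2003}.

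Section \ref{prelsec} fixes notation and recalls some facts from function theory. The oscillating functions are constructed in Section \ref{oscsec}. Section \ref{existsec} contains the main existence theorem, and Section \ref{boundedsec} treats bounded solutions and the normal form.

\section{Preliminaries}\label{prelsec}
We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert-Schmidt norms of a matrix, $|E|$ for the length of a set $E$, and $\sigma$ for normalized Lebesgue measure on the unit circle $\T$. A matrix valued function belongs to a function space if its entries do.

\subsection{Rectifiable jump contours}
We use the jump contours of \cite{L2014} without the Carleson condition. Thus, a connected compact set $\Gamma \subset \C$ is a {\it rectifiable jump contour} if:
\begin{enumerate}[$(a)$]
\item $\Gamma$ consists of finitely many oriented rectifiable arcs, called edges, which meet only at endpoints.
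\item $D = \hat{\C} \setminus \Gamma$ has finitely many components, all Jordan domains, and these are divided between two disjoint open sets $D_+$ and $D_-$.
\item Each edge has a component of $D_+$ on its left and a component of $D_-$ on its right.
\end{enumerate}
From now on, $\Gamma$ is such a contour and $\infty \in D_-$.

For each component $\Omega$ of $D$, fix a conformal map $\varphi_\Omega$ of the unit disk onto $\Omega$. We call $\varphi_\Omega(0)$ the base point of $\Omega$, and we take $\infty$ as the base point of the unbounded component. By the theorems of Carath\'eodory and F. and M. Riesz, $\varphi_\Omega$ extends to a homeomorphism $\T \to \partial\Omega$ which preserves null sets in both directions. Let $\omega_\pm$ be the sum of the harmonic measures of the components of $D_\pm$ at their base points. Then $d\omega_\pm = k_\pm |dz|$ with $0 < k_\pm < \infty$ a.e., so convergence in measure means the same thing for $\omega_+$, $\omega_-$, and $|dz|$. We put
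$$d\omega = \min(k_+, k_-)|dz|.$$
By Harnack's inequality, $L^1(\omega)$ does not depend on the base points.

\subsection{Smirnov classes}
An analytic function $f$ on $D$ belongs to $H^\infty(D)$ if it is bounded, and to $N^+(D)$ if each $f \circ \varphi_\Omega$ is a bounded analytic function divided by an outer function. It belongs to $E^p(D)$, $0<p<\infty$, if each $(f \circ \varphi_\Omega)(\varphi_\Omega')^{1/p}$ is in the Hardy space $H^p$. Whenever $\varphi_\Omega'$ appears, the unbounded component is first made bounded by a map $z \mapsto 1/(z - z_0)$, $z_0 \in D_+$; this map distorts length on $\Gamma$ by a bounded factor. We have $\varphi_\Omega' \in H^1$ and hence $\log|\varphi_\Omega'| \in L^1(\T)$.

Functions in these classes have nontangential boundary values $f_\pm$ a.e. on $\Gamma$, and $f_\pm \in L^p(\Gamma)$ if $f \in E^p(D)$. We need the following facts, see Chapters 2 and 10 of \cite{D1970}.

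\begin{enumerate}
\item[(S1)] If $f \in N^+(D)$ and $f_\pm \in L^p(\Gamma)$, then $f \in E^p(D)$. If $f \in N^+(D)$ has boundary values bounded by $M$ on some component, then $|f| \leq M$ in that component.

\item[(S2)] If $f \in E^1(D)$, then
$$f(z) = f(\infty) + \frac{1}{2\pi i}\int_\Gamma \frac{f_+(z') - f_-(z')}{z' - z}dz', \qquad z \in D.$$

\item[(S3)] If $f_j \in H^\infty(D)$ and $f_{j\pm}$ converge in $L^p(\Gamma)$ for some $0<p<\infty$, then $f_j$ converges locally uniformly to a function in $N^+(D)$ whose boundary values are the limits of $f_{j\pm}$.
\end{enumerate}
To obtain (S3), multiply $f_j \circ \varphi_\Omega$ by the outer function of modulus $|\varphi_\Omega'|^{1/p}$ and use the completeness of $H^p$.

We let $H_\pm = \{f_\pm : f \in H^\infty(D)\}$. These are weak-$*$ closed subalgebras of $L^\infty(\Gamma)$. The symbol $\dist$ always denotes distance in $L^\infty(\Gamma)$.

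\subsection{Spectral factorization}
We state the next two results for $D_+$. They hold for $D_-$ as well, with $\omega_-$ in place of $\omega_+$.

\begin{theorem}\label{WMth}
Let $W$ be a measurable positive definite matrix function on $\Gamma$ such that $\log\|W\|$ and $\log\|W^{-1}\|$ are in $L^1(\omega_+)$. Then there is a function $h$ with $h, h^{-1} \in N^+(D_+)$ such that $h_+^* h_+ = W$ a.e. and $h$ is positive definite at the base points.
\end{theorem}
\begin{proof}
For bounded $W$, this is the theorem of Wiener and Masani \cite{WM1957}, applied in each component. The general case follows by first dividing $W$ by $1 + \|W\|$, which is the squared modulus of an outer function.
\end{proof}

We call $h$ the {\it spectral factor} of $W$. Its determinant is outer.

\begin{lemma}\label{continuitylemma}
Let $W_k$ be a uniformly bounded sequence of functions as in Theorem \ref{WMth}. If $W_k \to I$ in measure and $\log \det W_k \to 0$ in $L^1(\omega_+)$, then the spectral factors satisfy $h_{k+} \to I$ in measure.
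\end{lemma}
\begin{proof}
Let $\nu$ be the harmonic measure of a component at its base point $z_0$. By the inequality of arithmetic and geometric means,
\begin{align*}
\int \|h_{k+} - I\|_2^2 \, d\nu & = \int \tr W_k \, d\nu - 2 \tr h_k(z_0) + n \\
& \leq \int \tr W_k \, d\nu - 2n \exp\Big(\frac{1}{2n}\int \log\det W_k \, d\nu\Big) + n \to 0. \qedhere
\end{align*}
\end{proof}

\section{Oscillating functions on jump contours}\label{oscsec}
On the unit circle, the powers $z^k$ have a useful property. For every bounded function $c$ and all large $k$, the function $cz^k$ is close in measure to $H_+$ and $c\bar{z}^k$ is close in measure to $H_-$. In this section, we construct a sequence with the same property on $\Gamma$.

\subsection{Approximation in measure}
Let $\mathcal{A}_\pm$ be the set of bounded sequences $(f_k)$ in $L^\infty(\Gamma)$ for which there is a bounded sequence $(g_k)$ in $H_\pm$ with $f_k - g_k \to 0$ in measure. These sets are algebras under termwise operations.

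\begin{lemma}\label{Alemma}
A bounded sequence $(f_k)$ in $L^\infty(\Gamma)$ belongs to $\mathcal{A}_+$ if and only if there are analytic functions $g_k$ on $D_+$, with $g_k \circ \varphi_\Omega \in H^1$ for each component $\Omega$, such that $f_k - g_{k+} \to 0$ in $L^1(\omega_+)$. In particular, $\mathcal{A}_+$ is closed in the norm $\sup_k \|f_k\|_\infty$. The analogous statements hold for $\mathcal{A}_-$.
\end{lemma}
\begin{proof}
Necessity follows from bounded convergence. For sufficiency, we may assume $|f_k| \leq 1$, so that $\log^+|g_{k+}| \leq |g_{k+} - f_k|$. By Lemma \ref{continuitylemma}, the outer functions $O_k$ with $|O_{k+}| = \min(1, |g_{k+}|^{-1})$, taken positive at the base points, satisfy $O_{k+} \to 1$ in measure. Hence $|O_k g_k| \leq 1$ and $O_{k+}g_{k+} - f_k \to 0$ in measure.
\end{proof}

\begin{proposition}\label{etaprop}
There are measurable functions $\eta_k : \Gamma \to \T$ with the following properties:
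\begin{enumerate}[$(a)$]
\item $(c\eta_k^l) \in \mathcal{A}_+$ and $(c\bar{\eta}_k^l) \in \mathcal{A}_-$ for all $c \in L^\infty(\Gamma)$ and $l \geq 1$.
\item $\eta_k^l \to 0$ weak-$*$ in $L^\infty(\Gamma)$ for each integer $l \neq 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider an edge, with the components $\Omega_+$ and $\Omega_-$ on its two sides. We parametrize it in two ways:
$$z = \varphi_{\Omega_+}(e^{ix}) = \varphi_{\Omega_-}(e^{-iy}).$$
Both $x$ and $y$ increase along the edge. Thus $y = \alpha(x)$ for an increasing homeomorphism $\alpha$ between intervals. Since $\alpha$ and $\alpha^{-1}$ are absolutely continuous, $0 < \alpha' < \infty$ a.e. On a subarc $\gamma$ given by $a \leq x \leq b$, put
$$s_\gamma = \frac{x - a}{b-a}, \qquad t_\gamma = \frac{y - \alpha(a)}{\alpha(b) - \alpha(a)}.$$
If $0 < \alpha'(a) < \infty$, then $\sup_\gamma |s_\gamma - t_\gamma| \to 0$ as $b \downarrow a$. Fix $k$. By Vitali's covering theorem, almost all of $\Gamma$ is covered by countably many disjoint subarcs $\gamma$ of diameter at most $1/k$ on which $|s_\gamma - t_\gamma| \leq k^{-2}$. On each of these arcs, we define $\eta_k = e^{2\pi i k s_\gamma}$. Then
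\begin{align}\label{etabar}
\big|\bar{\eta}_k - e^{2\pi i k(1 - t_\gamma)}\big| \leq 2\pi/k \quad \text{on $\gamma$}.
\end{align}

The function $1_{[0,1]}$ is a limit in $L^1(\R)$ of functions with compactly supported Fourier transforms. Hence there are $F_k \in L^1(\R)$, whose Fourier transforms vanish on $(-\infty, 0]$, such that
$$\delta_k := \int_\R \big|F_k(s) - 1_{[0,1]}(s)e^{2\pi i k s}\big| ds \to 0.$$
The periodic function $\sum_{j \in \Z} F_k\big(\frac{x + 2\pi j - a}{b - a}\big)$ is the boundary function of an element of $H^1$. Transplant it to $\partial \Omega_+$, extend it by zero to the rest of $\Gamma$, and call the result $G_\gamma$. Periodization does not increase the $L^1$-norm, so
$$\|G_\gamma - 1_\gamma \eta_k\|_{L^1(\omega_+)} \leq \delta_k \omega_+(\gamma).$$
Suppose that $c$ is continuous and pick $z_\gamma \in \gamma$. The series $\sum_\gamma c(z_\gamma)G_\gamma$ converges in $H^1$ on each component, and
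$$\Big\|c\eta_k - \sum_\gamma c(z_\gamma)G_\gamma\Big\|_{L^1(\omega_+)} \leq \Big(\delta_k\|c\|_\infty + \sup_{|z - z'| \leq 1/k}|c(z) - c(z')|\Big)\omega_+(\Gamma) \to 0.$$
Since continuous functions are dense in $L^1(\omega_+)$, Lemma \ref{Alemma} gives $(c\eta_k) \in \mathcal{A}_+$ for all $c \in L^\infty(\Gamma)$. The function $1 - t_\gamma$ is related to the angle $-y$ as $s_\gamma$ is to $x$. So (\ref{etabar}) and the same argument give $(c\bar{\eta}_k) \in \mathcal{A}_-$. Since $\mathcal{A}_\pm$ are algebras, $(a)$ follows.

Let $\xi$ be a weak-$*$ limit of a subsequence of $\eta_k^l$, where $l \geq 1$. By $(a)$, $c\xi \in H_+$ for every $c \in L^\infty(\Gamma)$. Let $c$ be the characteristic function of an edge. Then $c\xi$ vanishes on a set of positive length in the boundary of each component, so $c\xi = 0$. Thus $\xi = 0$. This proves $(b)$ for $l \geq 1$, and conjugation gives the case $l \leq -1$.
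\end{proof}

Let $\mu$ be a finite absolutely continuous measure on $\Gamma$, let $Q$ be a measurable map from $\Gamma$ to a compact metric space $K$, and let $F$ be continuous on $K \times \T$. Part $(b)$ and the Stone-Weierstrass theorem imply
\begin{align}\label{equidist}
\lim_{k \to \infty} \int_\Gamma F(Q, \eta_k) d\mu = \int_\Gamma \int_\T F(Q(z), \zeta) d\sigma(\zeta) d\mu(z).
\end{align}

\subsection{Uniform approximation}
In Section \ref{boundedsec}, we need errors which are uniformly small. We therefore cut off the exceptional sets, using a real function which is almost analytic on both sides of $\Gamma$.

\begin{lemma}\label{cutofflemma}
Let $B_k \subset \Gamma$ be measurable sets with $|B_k| \to 0$ and let $\epsilon > 0$. There are measurable functions $\chi_k : \Gamma \to [0,1]$ such that $\chi_k = 0$ on $B_k$, $\chi_k \to 1$ in measure, and $\dist(\chi_k, H_\pm) \leq \epsilon$.
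\end{lemma}
\begin{proof}
Fix an integer $N \geq 3/\epsilon$ and let $B_k^0 = B_k$. Given $B_k^j$, let $O_k^j \in H^\infty(D)$ be the outer function which is positive at the base points and has boundary modulus $1/N$ on $B_k^j$ and $1$ elsewhere. Put
$$B_k^{j+1} = B_k^j \cup \{|O_{k+}^j - 1| > 1/N\} \cup \{|O_{k-}^j - 1| > 1/N\}.$$
By Lemma \ref{continuitylemma} and induction, $|B_k^j| \to 0$ as $k \to \infty$ for each $j$. Let
$$\chi_k = \frac{1}{N}\sum_{j=0}^{N-1} 1_{\Gamma \setminus B_k^j}.$$
The difference $O_{k\pm}^j - 1_{\Gamma \setminus B_k^j}$ is bounded by $2$ on $B_k^{j+1} \setminus B_k^j$ and by $1/N$ elsewhere. For fixed $k$, the sets $B_k^{j+1} \setminus B_k^j$ are disjoint. Hence $|\chi_k - \frac{1}{N}\sum_j O_{k\pm}^j| \leq 3/N$ a.e.
\end{proof}

\begin{proposition}\label{xiprop}
Let $\mathcal{F} \subset L^\infty(\Gamma)$ be finite and let $\epsilon > 0$. There are measurable functions $\xi_k$ such that $|\xi_k| \leq 1$, $|\xi_k| \to 1$ in measure, $\xi_k \to 0$ weak-$*$, and
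$$\dist(c\xi_k, H_+) \leq \epsilon, \quad \dist(c\bar{\xi}_k, H_-) \leq \epsilon \qquad \text{for all $c \in \mathcal{F}$ and all $k$.}$$
\end{proposition}
\begin{proof}
Choose $g_{c,k}^\pm \in H_\pm$, all bounded by some $M > 0$, such that $c\eta_k - g_{c,k}^+$ and $c\bar{\eta}_k - g_{c,k}^-$ tend to zero in measure. Let $B_k$ be the set where one of these finitely many differences exceeds $\epsilon/2$ in modulus. Apply Lemma \ref{cutofflemma} with $\epsilon/(2M)$ in place of $\epsilon$, and let $\xi_k = \chi_k \eta_k$. Then $|c\xi_k - \chi_k g_{c,k}^+| \leq \epsilon/2$ and $|c\bar{\xi}_k - \chi_k g_{c,k}^-| \leq \epsilon/2$ a.e., while $\dist(\chi_k g_{c,k}^\pm, H_\pm) \leq \epsilon/2$. The other assertions hold because $\xi_k - \eta_k \to 0$ in measure.
\end{proof}

\section{Existence of invertible solutions}\label{existsec}
By an {\it invertible solution} of the RH problem determined by $(\Gamma, v)$, we mean an analytic function $m : D \to GL(n, \C)$ whose nontangential boundary values exist a.e. and satisfy (\ref{RH}). In this section, $C$ denotes constants which depend only on $n$.

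\begin{theorem}\label{mainth}
Let $\Gamma$ be a rectifiable jump contour, let $v : \Gamma \to GL(n,\C)$ be measurable, and put $\rho = \max(\|v\|, \|v^{-1}\|)$.
\begin{enumerate}[$(a)$]
\item If $\rho \in L^\infty(\Gamma)$, there is an invertible solution with $m, m^{-1} \in N^+(D)$ and
$$\big|\{z \in \Gamma : \|m_\pm(z)\| + \|m_\pm(z)^{-1}\| > s\}\big| \leq C\|\rho\|_\infty \frac{|\Gamma|}{s}, \qquad s > 0.$$
In particular, $m, m^{-1} \in E^p(D)$ for all $0<p<1$.

\item Let $0<p<1$. There is an invertible solution with $m, m^{-1} \in E^p(D)$ if and only if $\rho \in L^{p/2}(\Gamma)$.

\item There is an invertible solution with $m, m^{-1} \in N^+(D)$ if and only if $\log \rho \in L^1(\omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}\upshape\label{sharpremark}
The restriction $p<1$ is necessary on every contour. Let $v = (z - z_0)^{-1}I$ with $z_0 \in D_+$, and suppose $m \in E^1(D)$ satisfies (\ref{RH}). The function equal to $(z - z_0)m$ in $D_+$ and to $m$ in $D_-$ has no jump, so it is identically $I$ by (S2). But it vanishes at $z_0$.
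\end{remark}

The theorem will be reduced to the following result for unitary jump matrices.

\begin{proposition}\label{unitaryprop}
Let $u : \Gamma \to U(n)$ be measurable. Let $\mu$ be an absolutely continuous probability measure on $\Gamma$ whose density is bounded away from zero. Then the RH problem determined by $(\Gamma, u)$ has an invertible solution with $m, m^{-1} \in N^+(D)$ and
$$\mu\big(\|m_\pm\| + \|m_\pm^{-1}\| > s\big) \leq C/s, \qquad s > 0.$$
\end{proposition}

We prove this by successive corrections. An approximate solution $m$ leaves a residual jump $m_- u m_+^{-1}$. Each correction concentrates the residual error on a much smaller set while keeping its total mass, suitably measured, essentially unchanged. This conservation of mass is the source of the weak type estimate.

\subsection{A model correction}
Let $U \in U(n)$ have the spectral decomposition $U = \sum_t t\Pi_t$, where $t$ runs over the distinct eigenvalues. For $M \in GL(n,\C)$, define
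$$\Psi(U, M) = \sum_t |1 - t| (\rank \Pi_t)^{1/2}\big(\|\Pi_t M\|_2 + \|M^{-1}\Pi_t\|_2\big).$$
Since $\|\Pi_t M\|_2\|M^{-1}\Pi_t\|_2 \geq 1$ and $\|\Pi_t\|_2^2 = \rank \Pi_t$, we have
\begin{align}\label{Psibounds}
\|U - I\| \leq \Psi(U, M), \qquad \Psi(U, I) \leq 4n.
\end{align}
The function $\Psi$ is upper semicontinuous. Indeed, under a small perturbation of $U$, an eigenvalue $t$ splits into nearby eigenvalues whose projections $\Pi^i$ have a sum $\Pi$ close to $\Pi_t$. The Cauchy-Schwarz inequality gives
$$\sum_i (\rank \Pi^i)^{1/2}\|\Pi^i M\|_2 \leq (\rank \Pi)^{1/2}\|\Pi M\|_2,$$
and similarly for the terms with $M^{-1}$.

For $0<r<1$ and $\zeta \in \T$, put
\begin{align}\label{model}
A = A(U, r\zeta) = \frac{I - r\zeta U}{1 - r\zeta}, \qquad U' = A^* U A^{-1}, \qquad M' = AM.
\end{align}
The reason for this choice is that $A = A^*U$ when $r = 1$ and $\zeta \neq 1$. This is a multiplicative version of the identity $(1 - \zeta)^{-1} + (1 - \bar{\zeta})^{-1} = 1$, which lies behind Aleksandrov's theorem \cite{A1979}. We measure the size of the correction by
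$$\Delta(M, M') = \|M' - M\| + \|(M')^{-1} - M^{-1}\|.$$

\begin{lemma}\label{modellemma}
The matrix $U'$ is unitary. Write $\Psi = \Psi(U,M)$, $\Psi' = \Psi(U',M')$, and $\Delta = \Delta(M,M')$, and regard $\Psi'$ and $\Delta$ as functions of $\zeta$. Then
\begin{align}\label{model1}
& \int_\T \Psi' d\sigma = \Psi, && \int_\T (\Psi')^{1/2} d\sigma \leq \kappa(r)\Psi^{1/2}, \\ \label{model2}
& \sigma(\Delta \geq s) \leq C\Psi/s \quad (s > 0), && \int_\T \Delta^{1/2}d\sigma \leq C\Psi^{1/2},
\end{align}
where $\kappa(r)$ depends only on $r$ and $n$, and $\kappa(r) \to 0$ as $r \to 1$.
\end{lemma}
\begin{proof}
Let $w = r\zeta$ and $P(w) = (1 - |w|^2)/|1 - w|^2$. We have $A = \sum_t a_t \Pi_t$ and $U' = \sum_t t'\Pi_t$, where
$$a_t = \frac{1 - wt}{1 - w}, \qquad t' = \frac{t\bar{a}_t}{a_t} = \frac{1 - w}{1 - \bar{w}} \cdot \frac{t - \bar{w}}{1 - wt}.$$
The map $t \mapsto t'$ is a bijection of $\T$. Hence $U'$ is unitary and has the same spectral projections as $U$. A direct computation gives
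$$a_t - t\bar{a}_t = (1 - t)P(w), \qquad P(w) = |a_t|^2 P(wt).$$
Thus $|1 - t'| = |1 - t|P(w)/|a_t|$ and
$$\Psi' = \sum_t |1 - t|(\rank \Pi_t)^{1/2}\big(P(w)\|\Pi_t M\|_2 + P(wt)\|M^{-1}\Pi_t\|_2\big).$$
The Poisson kernel has mean one, so (\ref{model1}) holds with $\kappa(r) = (n+1)\int_\T P(r\zeta)^{1/2}d\sigma$. This is $O(\sqrt{1 - r}\,|\log(1-r)|)$ as $r \to 1$.

Next, $|a_t - 1| \leq |1 - t|/|1 - w|$ and $|a_t^{-1} - 1| \leq |1 - t|/|1 - wt|$. Since $|1 - \zeta t| \leq 2|1 - wt|$ for all $t \in \T$, we obtain
$$\Delta \leq 2\Psi \max_t |1 - \zeta t|^{-1},$$
where the maximum is over $t = 1$ and the eigenvalues of $U$. This implies (\ref{model2}).
\end{proof}

\subsection{A correction lemma}
Let $u$ and $\mu$ be as in Proposition \ref{unitaryprop}. We call $m$ {\it admissible} if $m, m^{-1} \in H^\infty(D)$, $m(\infty) = I$, and the residual jump
$$u_m := m_- u m_+^{-1}$$
is unitary a.e. In this case, we put $\psi_m = \Psi(u_m, m_+)$.

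\begin{lemma}\label{steplemma}
Let $m$ be admissible and let $\epsilon > 0$. There is an admissible $\tilde{m}$ such that, with $\Delta = \Delta(m_+, \tilde{m}_+)$,
\begin{align*}
& \int \psi_{\tilde{m}} d\mu \leq \int \psi_m d\mu + \epsilon, && \int \psi_{\tilde{m}}^{1/2}d\mu \leq \epsilon, \\
& \mu(\Delta > s) \leq \frac{C}{s}\Big(1 + \int \psi_m d\mu\Big) \quad (s \geq 1), && \int \Delta^{1/2}d\mu \leq C\int \psi_m^{1/2}d\mu + \epsilon.
\end{align*}
\end{lemma}
\begin{proof}
Fix $r<1$ with $\kappa(r)\int \psi_m^{1/2}d\mu \leq \epsilon/2$. Let $\eta_k$ be as in Proposition \ref{etaprop} and put $A_k = A(u_m, r\eta_k)$. Then $A_k = e^{L_k}$, where
$$L_k = \sum_{l=1}^\infty \frac{r^l}{l}(I - u_m^l)\eta_k^l.$$
The series converges uniformly on $\Gamma$ and in $k$. By Proposition \ref{etaprop} and Lemma \ref{Alemma}, $(L_k) \in \mathcal{A}_+$ and $(L_k^*) \in \mathcal{A}_-$. Hence there is a bounded sequence of matrix functions $x_k \in H^\infty(D)$ such that
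$$x_{k+} - L_k \to 0, \qquad x_{k-} - L_k^* \to 0 \qquad \text{in measure}.$$
Since $L_k^* \to 0$ weak-$*$, the mean value property gives $x_k(\infty) \to 0$. After subtracting constants, we may assume that $x_k(\infty) = 0$.

The functions $v_k = e^{x_{k-}}u_m e^{-x_{k+}}$ and their inverses are uniformly bounded, and $v_k - A_k^* u_m A_k^{-1} \to 0$ in measure. In particular, $v_k^*v_k \to I$ in measure. Let $h_k$ be the spectral factor of $v_k^*v_k$ in $D_+$, and let $h_k = I$ in $D_-$. Then $h_k^{\pm1}$ are uniformly bounded, and $h_{k+} \to I$ in measure by Lemma \ref{continuitylemma}. The function
$$m_k = h_k e^{x_k} m$$
is admissible, because $u_{m_k} = v_k h_{k+}^{-1}$ is unitary. Moreover,
\begin{align}\label{mkapprox}
u_{m_k} - A_k^* u_m A_k^{-1} \to 0, \qquad m_{k+} - A_k m_+ \to 0 \qquad \text{in measure}.
\end{align}

The maps $(u_m, m_+, u_{m_k}, m_{k+})$ take their values in a fixed compact subset $K$ of $(U(n) \times GL(n,\C))^2$. For $z \in \Gamma$, put $U = u_m(z)$ and $M = m_+(z)$, and define $U', M'$ by (\ref{model}). We claim that
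\begin{align}\label{limsup}
\limsup_{k \to \infty}\int_\Gamma F(u_m, m_+, u_{m_k}, m_{k+})d\mu \leq \int_\Gamma\int_\T F(U, M, U', M') d\sigma d\mu
\end{align}
for every nonnegative upper semicontinuous function $F$ with finite values. We may assume that $K$ also contains the points $(U,M,U',M')$. For continuous $F$, the claim follows from (\ref{equidist}) and (\ref{mkapprox}). It follows in general because $F|_K$ is a decreasing limit of continuous functions.

We apply (\ref{limsup}) to $\Psi(U',M')$, $\Psi(U',M')^{1/2}$, and $\Delta(M,M')^{1/2}$, and to the characteristic functions of the closed sets $\{\Delta(M,M') \geq 2^i\}$, $i = 0, 1, 2, \dots$. Only finitely many of these sets meet $K$. By Lemma \ref{modellemma}, $\tilde{m} = m_k$ satisfies the required inequalities for large $k$. The estimate of $\mu(\Delta > s)$ is obtained first for $s = 2^i$, and then for all $s \geq 1$ by doubling $C$.
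\end{proof}

\subsection{Proof of Proposition \ref{unitaryprop}}
Let $m^0 = I$. Given admissible functions $m^0, \dots, m^j$, put
$$T_j = \sum_{i=0}^j \esssup_\Gamma \big(\|m^i_+\| + \|(m^i_+)^{-1}\|\big), \qquad \epsilon_j = \frac{2^{-j}}{T_j},$$
and obtain $m^{j+1}$ from Lemma \ref{steplemma} with $m = m^j$ and $\epsilon = \epsilon_j$. Note that $T_0 = 2$ and that $T_j$ increases to infinity. Write $\Delta_j = \Delta(m^j_+, m^{j+1}_+)$. By (\ref{Psibounds}) and the lemma, $\int \psi_{m^j}d\mu \leq 4n+1$ for all $j$, and $\int \psi_{m^j}^{1/2}d\mu \leq \epsilon_{j-1}$ for $j \geq 1$. Therefore
\begin{align}\label{Deltaj}
\mu(\Delta_j > s) \leq \frac{C}{s} \quad (j \geq 0, \; s \geq 1), \qquad \int \Delta_j^{1/2}d\mu \leq C\epsilon_{j-1} \quad (j \geq 1).
\end{align}

It follows that $(m^j_+)^{\pm 1}$ converge in $L^{1/2}(\mu)$, and hence in $L^{1/2}(\Gamma)$. By (\ref{Psibounds}), the unitary matrices $u_{m^j}$ tend to $I$ in measure. Since
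\begin{align}\label{mjminus}
m^j_- = u_{m^j} m^j_+ u^{-1},
\end{align}
the functions $(m^j_-)^{\pm1}$ also converge in $L^{1/2}(\Gamma)$. By (S3), $m^j$ and $(m^j)^{-1}$ converge locally uniformly to functions in $N^+(D)$, which are necessarily inverse to each other. The limit $m$ of $m^j$ satisfies $m(\infty) = I$, and (\ref{mjminus}) gives $m_+ = m_-u$.

It remains to prove the weak type estimate. Let $s \geq 2$ and choose $j$ with $T_j \leq s < T_{j+1}$. Then
$$\|m_+\| + \|m_+^{-1}\| \leq s + \Delta_j + \Delta_{j+1} + \sum_{i \geq j+2}\Delta_i \quad \text{a.e.}$$
By Chebyshev's inequality and (\ref{Deltaj}),
$$\mu\Big(\sum_{i \geq j+2}\Delta_i > s\Big) \leq \sum_{i \geq j+2}\int \Delta_i^{1/2}d\mu \leq C\sum_{i \geq j+1}\epsilon_i \leq \frac{C}{T_{j+1}} \leq \frac{C}{s}.$$
Together with the first part of (\ref{Deltaj}), this gives $\mu(\|m_+\| + \|m_+^{-1}\| > 4s) \leq C/s$. For $s < 2$, this estimate is trivial. Since $u$ is unitary, the same estimate holds for $m_-$. \qed

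\subsection{Proof of Theorem \ref{mainth}}\label{mainproofsubsec}
Suppose that $W_\pm$ are measurable positive definite matrix functions on $\Gamma$ such that
\begin{align}\label{Wconditions}
v^*W_-v = W_+, \qquad \log\|W_\pm\|, \; \log\|W_\pm^{-1}\| \in L^1(\omega_\pm).
\end{align}
Let $h$ be the spectral factor of $W_\pm$ in $D_\pm$. Then $u = h_- v h_+^{-1}$ is unitary. If $\hat{m}$ is the solution provided by Proposition \ref{unitaryprop} for this $u$ and some $\mu$, then
$$m = h(\infty)^{-1}\hat{m}h$$
is an invertible solution of the RH problem determined by $(\Gamma, v)$, and $m, m^{-1} \in N^+(D)$. It remains to choose $W_\pm$ and $\mu$.

\subsubsection{Proof of $(a)$}
Take $W_+ = v^*v$, $W_- = I$, and $d\mu = |dz|/|\Gamma|$. Then $h(\infty) = I$ and $\|h_\pm\|, \|h_\pm^{-1}\| \leq \rho$, which gives the weak type estimate. The last assertion follows from (S1).

\subsubsection{Proof of $(b)$}
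If $m, m^{-1} \in E^p(D)$, then $v = m_-^{-1}m_+$ and $v^{-1} = m_+^{-1}m_-$ belong to $L^{p/2}(\Gamma)$.

Conversely, let $\rho \in L^{p/2}(\Gamma)$. For each component $\Omega$, both $(\rho \circ \varphi_\Omega)^{p/2}|\varphi_\Omega'|$ and $\log|\varphi_\Omega'|$ are integrable on $\T$. Since $\rho \geq 1$, it follows that $\log \rho \in L^1(\omega_\pm)$. Thus
$$W_+ = (v^*v)^{1/2}, \qquad W_- = (vv^*)^{-1/2}$$
satisfy (\ref{Wconditions}), and $\|h_\pm\|, \|h_\pm^{-1}\| \leq \rho^{1/2}$. Let $\mu$ be the probability measure proportional to $\rho^{p/2}|dz|$. Since $p<1$, the weak type estimate gives $\hat{m}_\pm, \hat{m}_\pm^{-1} \in L^p(\mu)$. Hence $m_\pm, m_\pm^{-1} \in L^p(\Gamma)$, and $m, m^{-1} \in E^p(D)$ by (S1).

\subsubsection{Proof of $(c)$}
If $m, m^{-1} \in N^+(D)$, then $\log^+\|m_\pm\|$ and $\log^+\|m_\pm^{-1}\|$ lie in $L^1(\omega_\pm) \subset L^1(\omega)$. Hence $\log \rho \in L^1(\omega)$. Conversely, if $\log \rho \in L^1(\omega)$, then (\ref{Wconditions}) holds for
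\begin{align}\label{Wsplit}
(W_+, W_-) = \begin{cases} (v^*v, \, I) & \text{where $k_+ \leq k_-$}, \\ (I, \, (vv^*)^{-1}) & \text{where $k_+ > k_-$}. \end{cases}
\end{align}
Taking $d\mu = |dz|/|\Gamma|$ completes the proof. \qed

\begin{remark}\upshape
When $\Gamma = \T$, the existence of a weak $L^1$ solution for a unitary jump $u$ can also be deduced from Barclay's theorem \cite{B2009}. That theorem and inner-outer factorization give $u = \bar{b}\,G^*\Theta H$, where $G^{\pm1}, H^{\pm1} \in H^\infty$, $\Theta$ is an inner matrix function, $b$ is a scalar inner function, and $b$ and $\Theta$ vanish at $0$. Up to normalization, a solution is then given by
$$m_+ = (1+b)^{-1}(I + \Theta)H, \qquad m_- = (1 + \bar{b})^{-1}(I + \Theta^*)(G^*)^{-1}.$$
This argument depends on the reflection in the circle.
\end{remark}

\section{Bounded solutions and a normal form}\label{boundedsec}
In the classical theory, an RH problem becomes solvable when its jump matrix is multiplied by a high power $(z - z_0)^N$, $z_0 \in D_+$. For measurable jump matrices, these powers are replaced by the elements of
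$$\mathcal{P} = \{\theta \in H_+ : \theta^{-1} \in H_-\}.$$
On the unit circle, $\mathcal{P}$ contains all inner functions.

\begin{theorem}\label{boundedth}
Let $\Gamma$ be a rectifiable jump contour, let $v : \Gamma \to GL(n,\C)$ be bounded and measurable, and let $\epsilon > 0$.
\begin{enumerate}[$(a)$]
\item If $v^{-1}$ is bounded, there are $\theta \in \mathcal{P}$ with $||\theta| - 1| \leq \epsilon$ a.e. and $m \in H^\infty(D)$ such that
$$m_+ = \theta m_- v \quad \text{a.e. on $\Gamma$}, \qquad m(\infty) = I, \qquad \|m - I\| \leq \epsilon \quad \text{in $D_-$}.$$

\item There is a matrix function $g \in H^\infty(D)$ with $v = g_- g_+$ a.e. if and only if $\log|\det v| \in L^1(\omega)$. In this case, $g$ can be chosen so that $\|g\| \leq (1 + \epsilon)\|v\|_\infty^{1/2}$ in $D$.
\end{enumerate}
\end{theorem}

Dividing the function $m$ in $(a)$ by $\theta$ in $D_+$, we obtain a meromorphic solution of (\ref{RH}) with bounded boundary values. For $\Gamma = \T$, the criterion in $(b)$ is the theorem of Bourgain \cite{B1986} if $n=1$ and of Barclay \cite{B2009} if $n \geq 2$. Our proof does not use their results.

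\begin{theorem}\label{normalth}
Let $\Gamma$ be a rectifiable jump contour.
\begin{enumerate}[$(a)$]
\item Let $n \geq 2$ and suppose $v : \Gamma \to GL(n,\C)$ satisfies $v, v^{-1} \in L^\infty(\Gamma)$. There are $\theta \in \mathcal{P}$, a row vector $w \in L^\infty(\Gamma)$ of length $n-1$, and $a \in H^\infty(D)$ with $\det a = 1$, such that
\begin{align}\label{normalform}
v = a_-^{-1} \hat{v} a_+, \qquad \text{where} \quad \hat{v} = \begin{pmatrix} \theta^{n-1}\det v & w \\ 0 & \theta^{-1}I_{n-1}\end{pmatrix}.
\end{align}

\item There is a piecewise constant $v : \Gamma \to SL(2,\C)$ such that $a_- v a_+^{-1}$ is not diagonal for any $a$ with $a, a^{-1} \in H^\infty(D)$.
\end{enumerate}
\end{theorem}

For every $p$, the map $m \mapsto a(\infty)^{-1}ma$ is a bijection from the $E^p$-solutions of the RH problem determined by $(\Gamma, \hat{v})$ onto those of the problem determined by $(\Gamma, v)$. The former consists of one scalar homogeneous problem and $n-1$ scalar inhomogeneous problems. This applies in particular to the $L^p$-RH problems of \cite{L2014}. If $\Gamma = \T$, $\det v = 1$, and $\theta = z^N$, then $\hat{v}$ is the jump matrix of the Fokas-Its-Kitaev problem for orthogonal polynomials ($n=2$) or for multiple orthogonal polynomials ($n > 2$), normalized at infinity \cite{BDJ1999, FIK1992, VGK2001}.

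\subsection{Solutions with prescribed leading terms}
Both theorems follow from the next proposition. To understand its form, note that if $f^0_+ + \theta f^0_- v$ and $f^0_- + \theta^{-1}f^0_+v^{-1}$ were boundary values $f_+$ and $f_-$, then they would satisfy $f_+ = \theta f_- v$.

\begin{proposition}\label{masterprop}
Let $v, v^{-1} \in L^\infty(\Gamma)$ be of size $n \times n$, let $f^0 \in H^\infty(D)$ be of size $q \times n$, let $\mathcal{F} \subset L^\infty(\Gamma)$ be finite, and let $\epsilon > 0$. There are $\theta \in \mathcal{P}$ and $f \in H^\infty(D)$ such that:
\begin{enumerate}[$(i)$]
\item $f_+ = \theta f_- v$ and $||\theta| - 1| \leq \epsilon$ a.e.
\item $\|f_+ - f^0_+ - \theta f^0_- v\|_\infty \leq \epsilon$ and $\|f_- - f^0_- - \theta^{-1}f^0_+v^{-1}\|_\infty \leq \epsilon$.
\item $\dist(c\theta, H_+) < \epsilon$ and $\dist(c\theta^{-1}, H_-) < \epsilon$ for all $c \in \mathcal{F}$.
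\end{enumerate}
\end{proposition}
\begin{proof}
Let $0 < \delta < 1/2$. We first construct a measurable function $\lambda : \Gamma \to \T$ and $F \in H^\infty(D)$ such that
\begin{align}\label{lambda1}
& F_+ = \lambda F_- v, \qquad \|F_+ - f^0_+ - \lambda f^0_- v\|_\infty \leq \delta, \\ \label{lambda2}
& \dist(c\lambda, H_+) \leq \delta, \qquad \dist(c\bar{\lambda}, H_-) \leq \delta, \qquad c \in \mathcal{F}.
\end{align}

{\it Step 1.} We define inductively $f^j \in H^\infty(D)$ and bounded measurable functions $\lambda_j, X_j, Y_j$ such that
\begin{align}\label{induction}
|\lambda_j| \leq 1 - 2^{-j}, \qquad f^j_+ = X_j + \lambda_j Y_j, \qquad f^j_- v = \bar{\lambda}_j X_j + Y_j.
\end{align}
We start with $\lambda_0 = 0$, $X_0 = f^0_+$, and $Y_0 = f^0_-v$. At stage $j$, put $\tau_j = (1 - |\lambda_j|)/2$ and $\delta_j = 4^{-j}\delta/8$. Apply Proposition \ref{xiprop}, with a sufficiently small tolerance, to the entries of $\tau_j Y_j$ and $\tau_j X_j v^{-1}$ and the functions $\tau_j c$, $c \in \mathcal{F}$. Let $d_j = \tau_j \xi_k$, where $k$ is so large that
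\begin{align}\label{orthogonality}
\|d_j\|_{L^2(\Gamma)}^2 \geq \tfrac{1}{2}\|\tau_j\|_{L^2(\Gamma)}^2, \qquad |\langle d_j, d_i\rangle_{L^2(\Gamma)}| \leq 4^{-j} \quad \text{for $i<j$}.
\end{align}
By the choice of tolerance,
\begin{align}\label{cdj}
\dist(cd_j, H_+) < \delta_j, \qquad \dist(c\bar{d}_j, H_-) < \delta_j, \qquad c \in \mathcal{F},
\end{align}
and there is a function $g \in H^\infty(D)$ such that the errors
$$e_1 = g_+ - d_jY_j, \qquad e_2 = g_-v - \bar{d}_jX_j$$
have norm at most $\delta_j$ a.e. Put $f^{j+1} = f^j + g$, $\lambda_{j+1} = \lambda_j + d_j$, and
$$X_{j+1} = X_j + \frac{e_1 - \lambda_{j+1}e_2}{1 - |\lambda_{j+1}|^2}, \qquad Y_{j+1} = Y_j + \frac{e_2 - \bar{\lambda}_{j+1}e_1}{1 - |\lambda_{j+1}|^2}.$$
Then (\ref{induction}) holds with $j+1$ in place of $j$. The increments $X_{j+1} - X_j$ and $Y_{j+1} - Y_j$ have norm at most $2^{j+1}\delta_j = 2^{-j}\delta/4$.

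{\it Step 2.} It follows that $X_j$ and $Y_j$ converge in $L^\infty(\Gamma)$ to functions $X$ and $Y$ within $\delta/2$ of $X_0$ and $Y_0$. By (\ref{orthogonality}), for $J < J'$,
$$\bigg|\|\lambda_{J'} - \lambda_J\|_{L^2(\Gamma)}^2 - \sum_{j=J}^{J'-1}\|d_j\|_{L^2(\Gamma)}^2\bigg| \leq 2\sum_{j \geq J} j4^{-j}.$$
Taking $J = 0$ and using $|\lambda_{J'}| \leq 1$, we find $\sum_j \|d_j\|_{L^2(\Gamma)}^2 < \infty$. The same inequality now shows that $\lambda_j$ converges in $L^2(\Gamma)$ to some $\lambda$. By (\ref{orthogonality}), $\tau_j \to 0$ in $L^2(\Gamma)$, so $|\lambda| = 1$ a.e.

By (\ref{induction}), (S3), and (S1), $f^j$ converges to a function $F \in H^\infty(D)$ with
$$F_+ = X + \lambda Y, \qquad F_-v = \bar{\lambda}X + Y = \bar{\lambda}F_+.$$
This proves (\ref{lambda1}). By (\ref{cdj}), $cd_j = b_j + b_j'$ with $b_j \in H_+$ and $\|b_j'\|_\infty \leq \delta_j$. The series $\sum b_j$ has uniformly bounded partial sums and converges in $L^2(\Gamma)$ to $c\lambda - \sum b_j'$, so this function lies in $H_+$. The same argument applies to $c\bar{\lambda}$. This proves (\ref{lambda2}).

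{\it Step 3.} We apply Steps 1 and 2 to the block diagonal matrices $\diag(v, I_2)$ and $\diag(f^0, e)$, where the row vector $e$ equals $(1,0)$ in $D_+$ and $(0,1)$ in $D_-$. The two diagonal blocks of the result are a function $F$ satisfying (\ref{lambda1}) and a row vector $(\alpha, \beta) \in H^\infty(D)$ such that
$$\alpha_+ = \lambda\alpha_-, \qquad \beta_+ = \lambda\beta_-, \qquad |\alpha_+ - 1| \leq \delta, \qquad |\beta_- - 1| = |\beta_+ - \lambda| \leq \delta.$$
By the maximum principle, $|\alpha - 1| \leq \delta$ in $D_+$ and $|\beta - 1| \leq \delta$ in $D_-$. Put $\theta = \beta_+/\alpha_+$. Then $\theta \in H_+$ and $\theta^{-1} = \alpha_-/\beta_- \in H_-$, so $\theta \in \mathcal{P}$. Let $f = F/\alpha$ in $D_+$ and $f = F/\beta$ in $D_-$. Since $\theta = \lambda\beta_-/\alpha_+$, we have $f_+ = \theta f_-v$.

The differences $\theta - \lambda$, $\theta^{-1} - \bar{\lambda}$, and $f_+ - F_+$ are $O(\delta)$ in $L^\infty(\Gamma)$, with constants depending only on $f^0$ and $v$. Moreover, the second expression in $(ii)$ is the first multiplied by $\theta^{-1}v^{-1}$. Hence $(i)$-$(iii)$ follow from (\ref{lambda1}) and (\ref{lambda2}) if $\delta$ is small enough.
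\end{proof}

\subsection{Proof of Theorem \ref{boundedth}}
$(a)$ Apply Proposition \ref{masterprop} with $f^0 = 0$ in $D_+$, $f^0 = I$ in $D_-$, and a sufficiently small tolerance. By $(ii)$, $f$ is uniformly close to $I$ in $D_-$. Take $m = f(\infty)^{-1}f$.

$(b)$ If $v = g_-g_+$, then $\det g$ is bounded and does not vanish identically in any component. Hence $\log|\det g_\pm| \in L^1(\omega_\pm)$, and so $\log|\det v| \in L^1(\omega)$.

Conversely, suppose $\log|\det v| \in L^1(\omega)$. We may assume $\|v\|_\infty = 1$. Then $\log\rho \leq -\log|\det v|$, so the functions $W_\pm$ in (\ref{Wsplit}) satisfy (\ref{Wconditions}). As in Subsection \ref{mainproofsubsec}, $v = h_-^{-1}uh_+$ with $u$ unitary. Since $W_+ \leq I \leq W_-$, we have $\|h\| \leq 1$ in $D_+$ and $\|h^{-1}\| \leq 1$ in $D_-$. Part $(a)$, applied to $u$ with a small tolerance, gives
$$v = \big(\theta^{-1}h_-^{-1}m_-^{-1}\big)\big(m_+h_+\big).$$
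The two factors lie in $H_-$ and $H_+$, respectively, and have norm at most $1 + \epsilon$. \qed

\subsection{Proof of Theorem \ref{normalth}}
Put $q = n-1$. We look for a $q \times n$ solution of $f_+ = \theta f_- v$ which has rank $q$ uniformly in $D$. This is a measurable analog of the fact that a globally generated vector bundle of rank $n$ over an algebraic curve has a trivial subbundle of rank $n-1$ \cite{A1957}. The passage from such a solution to a triangular form by means of the corona theorem is familiar in factorization theory, see \cite{CDKS2011}.

For a $q \times n$ matrix $X$, let $\ell(X)$ be the minimum of $\|xX\|$ over all unit row vectors $x \in \C^q$. Then $|\ell(X) - \ell(X')| \leq \|X - X'\|$.

\begin{lemma}\label{genericlemma}
There are a $q \times n$ function $f^0 \in H^\infty(D)$ and a constant $\kappa > 0$ such that $\ell(f^0) \geq \kappa$ in $D$ and, a.e. on $\Gamma$,
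$$\ell(f^0_+ + tf^0_-v) \geq \kappa, \quad \ell(f^0_- + tf^0_+v^{-1}) \geq \kappa \qquad \text{for all $|t| \leq 2$}.$$
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{genericapp}.
\end{proof}

\subsubsection{Proof of $(a)$}
We show that $\mathcal{F}$ and $\epsilon$ can be chosen so that the function $f$ of Proposition \ref{masterprop} satisfies
\begin{align}\label{lowerbound}
\ell(f) \geq \kappa/2 \quad \text{in $D$}.
\end{align}
We give the argument for $D_+$. The argument for $D_-$ is the same, with $\theta^{-1}$ and $f^0_+v^{-1}$ in place of $\theta$ and $f^0_-v$. We then take the union of the two sets $\mathcal{F}$ and the smaller of the two numbers $\epsilon$.

Let $Y = f^0_-v$, let $M$ be a bound for $\|f^0\|$ and $\|Y\|$, and let $\delta = \kappa/10$. Partition $\Gamma$, up to a null set, into measurable sets $E_1, \dots, E_L$ on which $f^0_+$ and $Y$ stay within $\delta$ of constant matrices $X_i$ and $Y_i$. We take $X_i$ and $Y_i$ to be the values at a suitable point of $E_i$, so that $\|X_i\|, \|Y_i\| \leq M$ and $\ell(X_i + tY_i) \geq \kappa$ for $|t| \leq 2$. Let $\mathcal{F} = \{1_{E_1}, \dots, 1_{E_L}\}$. Choose $\gamma \in (0, 1/2)$ with $2M\gamma \leq \delta$, and then $\epsilon \in (0,1/4)$ with
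$$\epsilon + LM\epsilon + 2LM\epsilon^\gamma \leq \delta.$$

By $(iii)$, there are $\theta_i \in H^\infty(D_+)$ with $|\theta_{i+} - 1_{E_i}\theta| \leq \epsilon$. In particular, $|\theta_i| \leq 2$. By $(ii)$ and the maximum principle,
\begin{align}\label{finterior}
\Big\|f - f^0 - \sum_{i=1}^L \theta_iY_i\Big\| \leq \epsilon + 2\delta + LM\epsilon \quad \text{in $D_+$}.
\end{align}
Fix $z \in D_+$ and let $\omega_z$ be the harmonic measure at $z$. Since $|\theta_{i+}| \leq \epsilon$ off $E_i$, the subharmonicity of $\log|\theta_i|$ gives
$$|\theta_i(z)| \leq 2\epsilon^\gamma \quad \text{whenever} \quad \omega_z(E_i) \leq 1 - \gamma.$$
If $\omega_z(E_i) \leq 1 - \gamma$ for all $i$, then (\ref{finterior}) yields $\|f(z) - f^0(z)\| \leq 3\delta$. Otherwise, there is exactly one $i$ with $\omega_z(E_i) > 1 - \gamma$. The Poisson formula then gives $\|f^0(z) - X_i\| \leq \delta + 2M\gamma \leq 2\delta$, and (\ref{finterior}) yields
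$$\|f(z) - X_i - \theta_i(z)Y_i\| \leq 5\delta.$$
In both cases, $\ell(f(z)) \geq \kappa - 5\delta$. This proves (\ref{lowerbound}).

By the Cauchy-Binet formula, the $n$ maximal minors $p_1, \dots, p_n$ of $f$ satisfy
$$\sum_j |p_j|^2 = \det(ff^*) \geq (\kappa/2)^{2q} \quad \text{in $D$}.$$
Carleson's corona theorem \cite{C1962} states that finitely many bounded analytic functions in the disk with such a lower bound generate the unit ideal. Applying it in each component, we find a row vector $b \in H^\infty(D)$ such that $a = \binom{b}{f}$ has determinant one. The last $q$ rows of $a_-va_+^{-1}$ are
$$f_-va_+^{-1} = \theta^{-1}f_+a_+^{-1} = \big(0, \; \theta^{-1}I_q\big).$$
Taking determinants shows that the $(1,1)$ entry of $a_-va_+^{-1}$ is $\theta^q\det v$. This proves (\ref{normalform}).

\subsubsection{Proof of $(b)$}
Let $\chi$ be the characteristic function of an edge, with endpoints $z_1$ and $z_2$. The Cauchy integral of $\chi$ has imaginary part $\pm\frac{1}{2\pi}\log|\frac{z - z_1}{z - z_2}|$ and is therefore unbounded. By (S2), if a function in $H^\infty(D)$ has the jump $c\chi$ for a constant $c$, then $c = 0$ and the function is constant.

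Let $v = \big(\begin{smallmatrix} 1 & \chi \\ 0 & 1\end{smallmatrix}\big)$ and suppose $a_-va_+^{-1}$ is diagonal. Then $S = a^{-1}\diag(1,-1)a$ belongs to $H^\infty(D)$ and $S_+ = v^{-1}S_-v$. The entry $S_{21}$ has no jump, so it is constant. The entries $S_{11}$ and $S_{22}$ have the jumps $\mp S_{21}\chi$, so they are constant and $S_{21} = 0$. Finally, $S_{12}$ has the jump $(S_{11} - S_{22})\chi$, so $S_{11} = S_{22}$. This is impossible, because the eigenvalues of $S$ are $1$ and $-1$. \qed

\section{Conclusions}
The exponent $p = 1$ is the exact threshold for existence in matrix RH problems. Below it, the size of $v$ and $v^{-1}$ is the only obstruction to an invertible solution, and neither the partial indices nor the geometry of the contour play any role. At and above it, solutions need not exist. However, for $v, v^{-1} \in L^\infty(\Gamma)$ a scalar factor in the jump matrix restores existence, and the problem can always be put in the triangular form (\ref{normalform}). None of these results requires the Carleson condition.

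The solutions in Theorem \ref{mainth} are not unique. Already for $v = 1$ on the unit circle, $(z-1)/(z+1)$ is a second solution in weak $L^1$. Our results therefore complement, and do not replace, the uniqueness and Fredholm theory for $1<p<\infty$ in \cite{L2014}.

Apart from the normalization at infinity, Theorem \ref{mainth} $(c)$ and the theorems of Section \ref{boundedsec} are invariant under linear fractional transformations. They thus also cover the Carleson jump contours through infinity considered in \cite{L2014}, provided that the solution is normalized at a point of $D_-$.

\appendix
\section{Proof of Lemma \ref{genericlemma}}\label{genericapp}
Let $X$ and $Y$ be $q \times n$ matrices, where $q = n-1$. The $n$ maximal minors of $sX + tY$ are homogeneous polynomials of degree $q$ in $(s,t)$, and the space of such polynomials has dimension $n$. Let $R(X,Y)$ be the determinant of the matrix of their coefficients. If $R(X,Y) \neq 0$, then $s^q$ and $t^q$ are linear combinations of the minors, so
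\begin{align}\label{fullrank}
\rank(sX + tY) = q \quad \text{for all $(s,t) \neq (0,0)$}.
\end{align}

If $Y$ has rank $q$, the polynomial $X \mapsto R(X,Y)$ is not identically zero. Indeed, write $Y = (0, I_q)G$ with $G \in GL(n,\C)$ and take $X = (I_q, 0)G$. For $G = I$, the minors are the monomials $s^jt^{q-j}$, $0 \leq j \leq q$. Right multiplication by $G$ acts on the minors by an invertible linear map. Hence $R(X,Y) \neq 0$.

Let $J = (I_q, 0)$ and let $d$ be the degree of $R$ in $X$. Number the entries of a $q \times n$ matrix $Z$ as $Z_0, \dots, Z_{qn-1}$, and for $\tau > 0$ consider the torus
$$K_\tau = \big\{Z : |Z_i| = \tau^{(d+1)^i} \text{ for all $i$}\big\}.$$
On $K_\tau$, distinct monomials of degree at most $d$ have moduli equal to distinct powers of $\tau$. If $Y$ has rank $q$ and $\tau$ is small, one term of the nonzero polynomial $Z \mapsto R(J + Z, Y)$ therefore dominates the sum of the others. Thus this polynomial has no zeros on $K_\tau$. The same $\tau$ works on a compact neighborhood of $Y$, and we may assume $\|Z\| \leq 1/2$ on $K_\tau$.

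The essential range of $Jv$ is a compact set of matrices of rank $q$, so it is covered by finitely many such neighborhoods. For a.e. $z \in \Gamma$, let $\tau(z)$ be the number associated with the first of them that contains $Jv(z)$. Then $\tau$ is measurable and takes finitely many values. Let $Z \in H^\infty(D_+)$ be the matrix function whose entries $Z_i$ are outer with $|Z_{i+}| = \tau^{(d+1)^i}$, and put
$$f^0 = J + Z \quad \text{in $D_+$}, \qquad f^0 = J \quad \text{in $D_-$}.$$
By the maximum principle, $\|Z\| \leq 1/2$ in $D_+$, so $\ell(f^0) \geq 1/2$ in $D$. The pair $(X,Y) = (f^0_+, f^0_-v)$ lies a.e. in a fixed compact subset of $\{R \neq 0\}$. By (\ref{fullrank}) and compactness, $\ell(X + tY)$ and $\ell(Y + tX)$ are bounded away from zero for $|t| \leq 2$. Since $f^0_- + tf^0_+v^{-1} = (Y + tX)v^{-1}$ and $v$ is bounded, the lemma follows. \qed

\end{document}
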